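\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
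\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tail}{\mathbf{1}_{\mathcal{T}}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Compressible thermo-viscoelastic fluids]{Global weak solutions for compressible heat-conducting viscoelastic fluids without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional flows of compressible, heat-conducting viscoelastic fluids of rate type, including fluids of Giesekus, Phan-Thien--Tanner and FENE-P type. The viscosities, the conductivity, the relaxation rate and the shear modulus may depend on the temperature. Neither stress diffusion nor higher-order viscosity is present. For adiabatic exponents $\gamma>9/5$, and under explicit assumptions on the material coefficients, we prove that a global weak solution exists for all initial data of finite energy and entropy, vacuum included. The proof combines a tensorial form of the effective viscous flux identity with a relative energy inequality for the Young measure along particle paths.
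\end{abstract}

\keywords{compressible viscoelastic fluids, Navier--Stokes--Fourier system, Giesekus model, large-data existence theory}
\subjclass{35A01, 35Q35, 76A10, 76N10}

\maketitle

\section{Introduction}

This paper develops a large-data existence theory for viscoelastic fluids that are both compressible and heat conducting. The fluid fills a bounded domain $\Omega\subset\R^3$ with smooth boundary, $T>0$ is arbitrary, and $\Omega_T:=(0,T)\times\Omega$. The density $\vr$ and the velocity $\bv$ obey
\begin{equation}\label{NS}
\partial_t\vr+\DIV(\vr\bv)=0,\qquad \partial_t(\vr\bv)+\DIV(\vr\bv\otimes\bv)=\DIV(\bS+\Sigma).
\end{equation}
The viscous stress is Newtonian, with coefficients depending on the temperature $\theta$:
\[
\bS=\nu(\theta)\bigl(\nabla\bv+(\nabla\bv)^T-\tfrac23\DIV\bv\,\I\bigr)+\lambda(\theta)\DIV\bv\,\I .
\]
The remaining stress $\Sigma$ depends on $\vr$, $\theta$ and a positive definite conformation tensor $\B$, which solves the rate-type equation
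\begin{equation}\label{rate}
\partial_t\B+(\bv\cdot\nabla)\B-\nabla\bv\,\B-\B(\nabla\bv)^T+\delta(\vr,\theta)\HH(\B)=\mathbb{O}.
\end{equation}

We derive $\Sigma$ from a Helmholtz free energy $\psi$, as in \cite{RS,Hron}, and take
\[
\vr\psi=\frac{\vr^\gamma}{\gamma-1}+\vr\theta\ln\vr-\vr\theta(\ln\theta-1)-\frac{\theta^4}{3}+g(\theta)\vr f(\B).
\]
The first four terms describe a gas with cold and radiative pressure, the physical constants being set to one. The last term is the thermo-elastic coupling used by Bul\'{\i}\v{c}ek and Wo\'znicki \cite{BW}, and $g$ is the shear modulus. Writing $\K(\B):=2f'(\B)\B$ and $\Pi:=\vr\K(\B)$, we obtain the stress, and the internal energy and entropy per unit volume:
\begin{equation}\label{const}
\begin{aligned}
\Sigma&=-p\I+g(\theta)\Pi,\qquad p=\vr^\gamma+\vr\theta+\tfrac13\theta^4,\\
\cU&=\tfrac{1}{\gamma-1}\vr^\gamma+\vr\theta+\theta^4+\bigl(g(\theta)-\theta g'(\theta)\bigr)\vr f(\B),\\
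\cS&=\vr\ln\theta-\vr\ln\vr+\tfrac43\theta^3-g'(\theta)\vr f(\B).
\end{aligned}
\end{equation}
Set $D(\B):=f'(\B):\HH(\B)$. With Fourier's law, the balance of internal energy is equivalent for smooth solutions to
\begin{equation}\label{entropy}
\partial_t\cS+\DIV\bigl(\cS\bv-\kappa(\theta)\nabla\ln\theta\bigr)=\xi:=\frac1\theta\Bigl(\bS:\nabla\bv+\frac{\kappa|\nabla\theta|^2}{\theta}+g\delta\vr D\Bigr).
\end{equation}
We prescribe initial values $(\vr_0,\bv_0,\theta_0,\B_0)$ and the boundary conditions
\begin{equation}\label{bc}
\bv=\boldsymbol{0},\qquad\nabla\theta\cdot\boldsymbol{n}=0\qquad\text{on }\partial\Omega .
\end{equation}

The modulus $g$ may be constant, linear (entropic elasticity) or a general concave function. For $f$ and $\HH$ we have three classical choices in mind.
\begin{enumerate}[label=\bf(M\arabic*)]
\item \emph{Giesekus.} Here $f=\frac12(\tr\B-3-\ln\det\B)$, so that $\K=\B-\I$, and $\HH=\alpha(\B^2-\B)+(1-\alpha)(\B-\I)$ with $0<\alpha<1$.
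\item \emph{Phan-Thien--Tanner.} The energy $f$ is the same and $\HH=h\,(\B-\I)$. Either $h=1+\alpha\tr(\B-\I)$ with $0<\alpha<\frac13$, or $h=e^{\alpha\tr(\B-\I)}$ with $\alpha>0$.
\item \emph{FENE-P.} Here $\tr\B<\ell$, $f=-\frac\ell2\ln(1-\tr\B/\ell)-\frac12\ln\det\B$ and $\HH=\K$.
\end{enumerate}
Section~\ref{S2} contains the assumptions and the notion of solution. Weak sequential stability is proved in Section~\ref{S3} and existence in Section~\ref{S4}. Auxiliary tools are collected in Appendix~\ref{AP}.

Let us place the result among earlier ones. For incompressible isothermal flows without stress diffusion, weak solutions go back to Lions and Masmoudi \cite{LM} in the corotational case and to Masmoudi \cite{Mas} for the models (M1)--(M3). Complete proofs for the Giesekus model are in \cite{BLLM,BLM}. Heat conduction was included in \cite{BBM} with the help of stress diffusion. The diffusion was removed in \cite{BW} in two dimensions and by Bul\'{\i}\v{c}ek, Los and Wo\'znicki \cite{BLW} in three. These two papers are the closest to ours, and both treat incompressible fluids. A small-data theorem for Hookean fluids is given in \cite{WXY}.

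For compressible Newtonian fluids there is the theory of Lions \cite{Lions}, Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and Feireisl and Novotn\'y \cite{FN}. Its viscoelastic extensions in \cite{BLS,BFM} are isothermal and use stress diffusion, while \cite{LP} treats a scalar extra stress. The thermo-viscoelastic theory of \cite{Rou} uses a higher-order viscosity. We know of no earlier large-data existence theorem for \eqref{NS}--\eqref{bc}.

The main obstacle is that $\vr$ and $\B$ may oscillate together. The elastic stress is not spherical, so Lions' effective viscous flux identity acquires a nonlocal term without a sign, much as it does for anisotropic viscosities \cite{BJ,BB}. The incompressible argument tests the momentum equation by (truncations of) the velocity, and here the pressure and the convective term are not integrable enough for that.

We proceed in two steps. First we test by potentials of arbitrary matrix-valued functions of $(\vr,\B)$. This determines the correlation between the whole velocity gradient and the state $(\vr,\B)$ through two nonnegative quadratic forms (Lemma~\ref{flux}). Then we follow the Young measure of the state along a particle path and compare it with the solution of an ordinary differential equation (Lemma~\ref{dirac}). The first step extends Lions' commutator argument, and its quadratic forms are related to Tartar's H-measures \cite{Tar}. The second adapts weak--strong uniqueness for measure-valued solutions \cite{BDS}, and it relies on renormalisation \cite{DL} and the superposition principle \cite{AC}. The compactness of the temperature follows \cite{FN}. Our approximation borrows a mollified transport velocity and a damped continuity equation from \cite{BB}.

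\begin{thm*}
Let $\gamma>9/5$ and let the material functions satisfy {\rm(A1)--(A5)} below. Then \eqref{NS}--\eqref{bc} has a weak solution on $(0,T)$ for all initial data of finite energy and entropy.
\end{thm*}

The precise statement is Theorem~\ref{exist}. As in \cite{FN,BW}, a weak solution satisfies \eqref{entropy} as an inequality and conserves the total energy. There is no smallness condition on the data, but the theorem has limits. It does not cover the endpoints $\alpha=0$ (Oldroyd-B) and $\alpha=1$ of (M1), or exponents $\gamma\le9/5$. The relaxation rate must grow linearly at large densities. Finally, for a nonconstant modulus with quadratic relaxation, (A5) is a real restriction on the coefficients, and we do not know whether it is necessary.

\section{Preliminaries}\label{S2}

We abbreviate $L^p(0,T;L^q(\Omega))$ to $L^p_tL^q_x$, and similarly for other spaces. The symbol $\mathcal C_w$ stands for weak continuity in time, and $(\nabla\bv)_{ij}=\partial_jv^i$. Scalar balance laws are understood in the weak sense, with their initial values and with test functions in $\mathcal C^1_c([0,T)\times\overline\Omega)$. For the momentum equation the test functions belong to $\mathcal C^1_c([0,T)\times\Omega;\R^3)$. Subsequences are not relabelled.

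Throughout, $\gamma>9/5$ and $\nu_L:=\frac43\nu+\lambda$. We assume the following, with constants $C_1,C_2>0$.
\begin{enumerate}[label=(A\arabic*)]
\item The functions $\nu,\lambda,\kappa$ are continuous and
\[
C_1\le\frac{\nu(\theta)}{1+\theta}\le C_2,\qquad 0\le\frac{\lambda(\theta)}{1+\theta}\le C_2,\qquad C_1\le\frac{\kappa(\theta)}{1+\theta^3}\le C_2 .
\]
\item The function $g\in\mathcal C^2([0,\infty))$ is concave, nondecreasing, and positive on $(0,\infty)$.
\item The functions $\delta$ and $\partial_\vr\delta$ are continuous, and for some $\delta_0$,
\[
C_1(1+\theta)\le\delta_0(\theta)\le\frac{\delta(\vr,\theta)}{1+\vr}\le C_2(1+\theta),\qquad|\partial_\vr\delta|\le C_2(1+\theta).
\]
\item The set $\cO$ of admissible tensors is an open convex set of symmetric positive definite matrices. The function $f\in\mathcal C^2(\cO)$ is isotropic and nonnegative and has compact sublevel sets. Moreover, $\HH\in\mathcal C^1(\cO;\R^{3\times3}_{\rm sym})$ and
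\[
|\K|^2\le C_2D,\qquad f^2\le C_2(1+D).
\]
\item There is a constant $w>0$ such that
\[
A_0:=\sup_{\theta>0}\frac{(g(\theta)-w)^2}{4w\,\nu_L(\theta)\,\delta_0(\theta)}<D_\infty:=\liminf_{f(\B)\to\infty}\frac{D(\B)}{|\K(\B)|^2}.
\]
\end{enumerate}

Assumption (A1) is standard in \cite{FN}. By (A3), the polymer viscosity $g\vr/\delta$ stays bounded as $\vr\to\infty$, just as $\nu$ and $\lambda$ do. From (A2) we get
\begin{equation}\label{gprop}
0\le g'\le C,\qquad 0\le g-\theta g'\le g\le C(1+\theta),\qquad g\ge g(1)\min\{1,\theta\}.
\end{equation}
The models (M1)--(M3) satisfy (A4), as one sees from the fact that $2D$ equals, respectively,
\[
\alpha|\B-\I|^2+(1-\alpha)\tr(\B+\B^{-1}-2\I),\qquad h\tr(\B+\B^{-1}-2\I),\qquad\K\B^{-1}:\K .
\]
Under (A1)--(A4) we always have $A_0<\infty$ and $D_\infty>0$. Hence (A5) holds in each of the following cases:
\begin{itemize}
\item $g$ is constant;
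\item $D_\infty=\infty$, as for the exponential Phan-Thien--Tanner model, and $g$ is arbitrary;
\item $\lambda\ge\lambda_*(1+\theta)$ with $\lambda_*$ large enough, independently of the data, and $g$ is arbitrary.
\end{itemize}
For the Giesekus model $D_\infty=\alpha/2$.

We call $Z=(\vr,\B)\in\cZ:=(0,\infty)\times\cO$ the \emph{state}, and write $q:=\vr^\gamma$ and $\Phi:=\vr^\gamma/(\gamma-1)$. For a function $b$ of the state, set
\[
\sigma[b]:=(b-\vr\,\partial_\vr b)\I+2(\partial_\B b)\B .
\]
In particular, $\sigma[\vr]=\mathbb O$, $\sigma[\Phi]=-q\I$ and $\sigma[\vr f]=\Pi$. For smooth solutions, \eqref{NS}$_1$ and \eqref{rate} give
\begin{equation}\label{ren}
\partial_tb(Z)+\DIV(b(Z)\bv)=\sigma[b]:\nabla\bv-\delta\,\partial_\B b:\HH .
\end{equation}
Since $\vr\delta\HH$ need not be integrable, we impose \eqref{rate} in this renormalised form. Let $\mathcal B$ consist of all $b\in\mathcal C^1([0,\infty)\times\cO)$ that vanish for $\vr=0$, do not depend on $\vr$ for large $\vr$, and do not depend on $\B$ outside a compact subset of $\cO$. The values of $\B$ in the vacuum then play no role.

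The initial data are measurable functions with
\begin{equation}\label{data}
\vr_0\ge0,\quad\vr_0\not\equiv0,\quad\theta_0>0,\quad\B_0\in\cO,\qquad\vr_0|\bv_0|^2,\ \cU_0,\ \cS_0\in L^1(\Omega),
\end{equation}
where $\cU_0$ and $\cS_0$ are given by \eqref{const}.

\begin{dfn}\label{def}
Measurable functions $\vr\ge0$, $\bv$, $\theta>0$ and $\B\in\cO$ form a \emph{weak solution} if the quantity
\begin{equation}\label{norms}
\bigl\|\vr|\bv|^2+\cU+|\cS|\bigr\|_{L^\infty_tL^1_x}+\|\xi\|_{L^1_{t,x}}+\|\bv\|_{L^2_tW^{1,2}_{0,x}}+\|\ln\theta\|_{L^2_tW^{1,2}_x}+\|\vr\|_{L^{\gamma+1/5}_{t,x}}
\end{equation}
is finite, \eqref{NS} holds, \eqref{ren} holds for all $b\in\mathcal B$, \eqref{entropy} holds with ``$\ge$'', and
\begin{equation}\label{energy}
\int_\Omega\bigl(\tfrac12\vr|\bv|^2+\cU\bigr)(t)=\int_\Omega\bigl(\tfrac12\vr_0|\bv_0|^2+\cU_0\bigr)\qquad\text{for a.a. }t\in(0,T).
\end{equation}
\end{dfn}

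\section{Weak sequential stability}\label{S3}

We state the stability result so that it also covers the two approximations used in Section~\ref{S4}. Regard $\overline\Omega$ as a subset of a large flat torus $\mathbb T^3$, and extend functions by zero. Let $J_n$ be the Fourier multiplier with symbol $j(\bk/n)$, where $j\in\mathcal C_c^\infty(B_1)$ is even, $0\le j\le1$, and $j=1$ near $0$. Take $\zeta_n\in\mathcal C_c^\infty(\Omega)$ with $|\nabla^i\zeta_n|\le C_in^i$ for $i\ge0$ and $\zeta_n=1$ at distance at least $1/n$ from $\partial\Omega$. Put $\cJ_n:=\zeta_nJ_n$, and let $X_n$ consist of the products of $\zeta_n$ with vector-valued trigonometric polynomials with frequencies $|\bk|\le n$.

By the Poincar\'e inequality in the boundary strip,
\begin{equation}\label{J1}
\|\nabla\cJ_n\bu\|_2+n\|\cJ_n\bu-\bu\|_2\le C\|\nabla\bu\|_2\qquad\text{for }\bu\in W^{1,2}_0(\Omega).
\end{equation}
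Away from the origin, the kernel of $J_n$ and its derivatives decay faster than any power of $n$. Hence, for $\bphi$ supported in a fixed compact subset of $\Omega$,
\begin{equation}\label{J2}
\|\cJ_n\bphi-J_n\bphi\|_{\mathcal C^1}+\|\cJ_n^2\bphi-J_n^2\bphi\|_{\mathcal C^1}\le Cn^{-1}\|\bphi\|_1 .
\end{equation}

Consider functions $(\vr_n,\bu_n,\theta_n,\B_n)$, and set $\bv_n:=\cJ_n\bu_n$ and $\omega_n:=\ve_n\vr_n^\gamma$ with $\ve_n\ge0$. The quantities $\bS_n$ and $\xi_n$, as well as \eqref{norms} and \eqref{energy}, are evaluated with the velocity $\bu_n$. We assume \eqref{energy} and, for all $b\in\mathcal B$,
\begin{align}
&\partial_t\vr_n+\DIV(\vr_n\bv_n)=-\omega_n\vr_n,\label{a1}\\
&\partial_tb(Z_n)+\DIV(b(Z_n)\bv_n)=\sigma[b]:\nabla\bv_n-\delta\,\partial_\B b:\HH-\omega_n\vr_n\partial_\vr b,\label{a2}\\
&\int_{\Omega_T}\vr_n\bu_n\cdot\bigl(\partial_t\bphi+(\bv_n\cdot\nabla)\bphi-\omega_n\bphi\bigr)+\int_\Omega\vr_{0,n}\bu_{0,n}\cdot\bphi(0)\notag\\
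&\hspace{4cm}=\int_{\Omega_T}\bS_n:\nabla\bphi+\Sigma_n:\nabla\cJ_n\bphi,\label{a3}\\
&\partial_t\cS_n+\DIV\bigl(\cS_n\bv_n-\kappa(\theta_n)\nabla\ln\theta_n\bigr)\ge\xi_n-r_n .\label{a4}
\end{align}
Here $r_n$ are nonnegative measures on $\overline{\Omega_T}$ converging weakly* to some $r$. We distinguish two regimes.
\begin{enumerate}[label=(\Roman*)]
\item The number $\ve_n=\ve>0$ is fixed, $\bu_n$ and $\bphi$ take values in $X_n$, and $\vr_n^{2\gamma}+\omega_n\vr_n|\bu_n|^2$ is bounded in $L^1_{t,x}$.
\item The operators $\cJ_n$ and $J_n$ are replaced by the identity, $\bphi$ is any test function, $\ve_n\to\ve:=0$, and $\omega_n\vr_n(1+|\bu_n|)\to0$ in $L^1_{t,x}$.
\end{enumerate}
Regime (II) with $\ve_n=0$ and $r_n=0$ describes sequences of weak solutions.

\begin{thm}\label{stab}
Assume {\rm(A1)--(A5)} and either {\rm(I)} or {\rm(II)}, and let \eqref{norms} be bounded uniformly in $n$. Suppose that $\vr_{0,n}\to\vr_0$ in $L^\gamma(\Omega)$ and $\B_{0,n}\to\B_0$ a.e.\ in $\{\vr_0>0\}$. Suppose also that the initial momentum, energy and entropy densities converge in $L^1(\Omega)$ to those of data satisfying \eqref{data}. Then, for a subsequence, $\bu_n\wto\bv$ in $L^2_tW^{1,2}_{0,x}$ and
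\[
\vr_n\to\vr,\quad\theta_n\to\theta\quad\text{a.e.\ in }\Omega_T,\qquad\B_n\to\B\quad\text{a.e.\ in }\{\vr>0\}.
\]
The limit obeys the same bounds. It satisfies \eqref{energy} and \eqref{a1}--\eqref{a4} for all test functions, with $\bu=\bv$, $\omega=\ve\vr^\gamma$, the measure $r$, and the identity in place of $\cJ_n$.
\end{thm}

The proof occupies the remainder of this section.

\subsection{Uniform estimates and weak convergence}
By \eqref{norms}, $\vr_n$ is bounded in $L^\infty_tL^\gamma_x\cap L^2_{t,x}$ and $\bm_n:=\vr_n\bu_n$ in $L^\infty_tL^{9/7}_x$. Also, $\theta_n$ is bounded in $L^\infty_tL^4_x$ and $\theta_n^{3/2}$ in $L^2_tW^{1,2}_x$, so $\theta_n$ is bounded in $L^{17/3}_{t,x}$. By \eqref{gprop} and (A3), $g\delta/\theta\ge c(1+g)(1+\vr)$. The bound on $\xi_n$ and (A4) therefore yield
\begin{equation}\label{L2}
\int_{\Omega_T}(1+g(\theta_n))|\Pi_n|^2+\vr_n(1+\vr_n)\bigl(f(\B_n)^2+|\K(\B_n)|^2\bigr)\le C .
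\end{equation}
Consequently $\cS_n$ is bounded in $L^\infty_tL^1_x\cap L^2_tL^{4/3}_x\subset L^{5/2}_tL^{5/4}_x$. Both $\bu_n$ and $\bv_n$ are bounded in $L^2_tL^6_x$. H\"older's inequality now gives $s>1$ such that
\begin{equation}\label{Ls}
\begin{gathered}
\bS_n,\quad\Sigma_n,\quad\cU_n,\quad\cS_n,\quad\cS_n\bv_n,\quad\kappa(\theta_n)\nabla\ln\theta_n,\quad\delta(\vr_n,\theta_n),\\
\bm_n\otimes\bv_n,\quad\bm_n\cdot\bu_n\qquad\text{are bounded in }L^s_{t,x}.
\end{gathered}
\end{equation}
The sequence $\omega_n\vr_n(1+|\bu_n|)$ is equi-integrable in both regimes.

By \eqref{J1}, we may assume that $\bu_n$ and $\bv_n$ have a common weak limit $\bv$. We apply the Arzel\`a--Ascoli theorem to \eqref{a1}, to \eqref{a2}, and to \eqref{a3} tested by $\cJ_n\bphi$. We find that $\vr_n\to\bar\vr$ in $\mathcal C_wL^\gamma_x$, that $b(Z_n)$ is relatively compact in $\mathcal C_wL^2_x$ for $b\in\mathcal B$, and that
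\begin{equation}\label{mom}
\bm_n\to\bar\vr\bv\qquad\text{in }\mathcal C_wL^{9/7}_x\text{ and in }L^2(0,T;W^{-1,2}(\mathbb T^3)).
\end{equation}
Here we used that $L^p$ embeds compactly into $W^{-1,2}$ for $p>6/5$. For the same reason, the products of these sequences with $\bu_n$ or $\bv_n$ converge weakly to the products of the limits.

Let $\cZ\cup\{o\}$ be the one-point compactification of $\cZ$, and set $Z_n:=o$ where $\vr_n=0$. A subsequence of $(Z_n,\theta_n,\nabla\bv_n)$ generates a Young measure on $(\cZ\cup\{o\})\times(0,\infty)\times\R^{3\times3}$. We denote its first marginal by $Y=Y_{t,x}$. The symbols $\av{\cdot}$, $\Var$ and $\Cov$ refer to $Y$, and inside them $\vr$ and $\B$ are integration variables. Functions on $\cZ$ are extended by zero to $o$ unless stated otherwise.

Fix $\chi_j\in\mathcal C_c^\infty(\cZ;[0,1])$ such that each compact subset of $\cZ$ lies in $\{\chi_j=1\}$ for large $j$. Let $a$ be one of $\vr$, $q$, $\vr\ln\vr$, $\vr f$, $\Pi$, $\ve\vr^{\gamma+1}$, or a bounded continuous function tending to zero uniformly as $\vr\to0$. For some $s>1$ we have
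\begin{equation}\label{cut}
\lim_{j\to\infty}\sup_n\bigl\|\bigl((1-\chi_j)a\bigr)(Z_n)\bigr\|_{L^s_{t,x}}=0 .
\end{equation}
Indeed, $a(Z_n)$ is bounded in a better Lebesgue space. For small $\eta>0$, it is uniformly small in $L^1$ on $\{\vr_n\le\eta\}$ by \eqref{L2}. By \eqref{L2} again, the measure of $\{\vr_n>\eta,\ \chi_j(Z_n)<1\}$ tends to zero uniformly in $n$.

In particular $a(Z_n)\wto\av a$, and the point $o$ represents the vacuum. Write the conditional mean of the velocity gradient, given the state, as $\nabla\bv+\LL(t,x,Z)$. Then $\av\LL=\mathbb O$ and $\av{|\LL|^2}\in L^1_{t,x}$. For bounded $a$ as above,
\begin{equation}\label{defL}
a(Z_n)\nabla\bv_n\wto\av{a\,(\nabla\bv+\LL)}.
\end{equation}

\subsection{Compactness of the temperature}
Apply Lemma~\ref{prod} to $b(Z_n)$ and $\beta(\theta_n)$, where $b\in\mathcal C^1_c(\cZ)$ and $\beta\in\mathcal C^1_c(0,\infty)$. It shows that the Young measure of $(Z_n,\theta_n)$ is a product $Y\otimes Y'$.

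The difference of the two sides of \eqref{a4} is a nonnegative measure. Testing by functions of time shows that its mass is bounded. Thus Lemma~\ref{prod} also applies to $\cS_n$ and $\beta(\theta_n):=\theta_n/(1+\theta_n)$. Together with \eqref{Ls} and \eqref{cut}, this gives
\[
\iiint\bigl(\cS(Z,\theta_1)-\cS(Z,\theta_2)\bigr)\bigl(\beta(\theta_1)-\beta(\theta_2)\bigr)\,dY'(\theta_1)\,dY'(\theta_2)\,dY(Z)=0
\]
a.e.\ in $\Omega_T$, where $\cS(o,\theta):=\frac43\theta^3$. Since $g$ is concave, $\partial_\theta\cS\ge4\theta^2$. Hence $Y'$ is a Dirac mass, and for a subsequence
\begin{equation}\label{theta}
\theta_n\to\theta\qquad\text{a.e.\ and in }L^5_{t,x}.
\end{equation}

We can now pass to the limit in \eqref{a1} and \eqref{a2}. Introduce the vector field on $\cZ$
\[
V(t,x,Z):=\bigl(-\vr\DIV\bv-\ve\vr^{\gamma+1},\ \nabla\bv\,\B+\B(\nabla\bv)^T-\delta(\vr,\theta)\HH(\B)\bigr).
\]
For $b\in\mathcal B+\R\vr$, relations \eqref{cut}--\eqref{theta} give
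\begin{equation}\label{mean}
\partial_t\av b+\DIV(\av b\bv)=\av b\DIV\bv+\av{\nabla_Zb\cdot V}+\av{\sigma[b]:\LL},
\end{equation}
with initial value $b(\vr_0,\B_0)$ and an integrable right-hand side. The oscillations of the velocity gradient enter only through the last term, which we compute next.

\subsection{The tensorial effective viscous flux}

\begin{lem}\label{flux}
For a.e.\ $(t,x)$, the functions $\vr$, $q$ and $\Pi$ belong to $L^2(Y)$. Moreover, there are nonnegative symmetric bilinear forms $\sP$, $\sQ$ on $L^2(Y;\R^{3\times3})$ such that, for all $b$ in this space and all scalar $a\in L^2(Y)$,
\begin{gather}
\sP(b,b)+\sQ(b,b)\le\Var b,\qquad\sP(a\I,b)=0,\label{forms}\\
\av{\LL:b}=-\frac{g(\theta)}{\nu(\theta)}\,\sP(\Pi,b)-\frac1{\nu_L(\theta)}\,\sQ(\Sigma,b).\label{EF}
\end{gather}
In regime {\rm(II)} we also have $\sQ(a\I,a\I)=\Var a$ and, with $q_k:=\min\{\vr,k\}^\gamma$,
\begin{equation}\label{qk}
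\Var q_k\le\nu_L\av{q_k\tr\LL}+g\,(\Var\Pi\,\Var q_k)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the forms.} For a frequency $\bk\ne0$ let $\be=\bk/|\bk|$. Define multipliers on matrix fields by the symbols
\[
\cP(\bk)\mathbb A:=\bigl(\mathbb A\be-(\mathbb A\be\cdot\be)\be\bigr)\otimes\be,\qquad\cQ(\bk)\mathbb A:=(\mathbb A\be\cdot\be)\,\be\otimes\be,
\]
and by zero at $\bk=0$. They are mutually orthogonal projections whose ranges consist of gradients. We have $(\cP+\cQ)\nabla\bu=\nabla\bu$ and $\cP(a\I)=0$. For constant viscosities, the viscous stress of a field $\bu$ satisfies
\begin{equation}\label{symb}
\cP\bS=\nu\,\cP\nabla\bu,\qquad\cQ\bS=\nu_L\,\cQ\nabla\bu .
\end{equation}

Fix a countable, uniformly dense, $\mathbb Q$-linear subspace of $\mathcal C^1_c(\cZ)$ containing all $\chi_j\vr$, $\chi_jq$ and the entries of $\chi_j\Pi$. Let $\mathcal A$ be the set of matrices with entries in this subspace. For $b\in\mathcal A$ put $c_n^b:=b(Z_n)-\av b$. Along a diagonal subsequence, define $\sP(a,b)$ for $a,b\in\mathcal A$ as the weak limit of $J_n\cP c_n^a:J_n\cP c_n^b$. Define $\sQ$ in the same way.

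By Lemma~\ref{comm}, multiplication by a test function commutes with these multipliers in the limit. Hence $\sP(a,b)$ is also the weak limit of $a(Z_n):J_n^2\cP c_n^b$, and likewise for $\sQ$. The inequality
\[
\|J_n\cP(\varphi c_n^b)\|_2^2+\|J_n\cQ(\varphi c_n^b)\|_2^2\le\|\varphi c_n^b\|_2^2
\]
then gives \eqref{forms} on $\mathcal A$. The set $\mathcal A$ and the constants span a dense subspace of $L^2(Y;\R^{3\times3})$. So for a.e.\ $(t,x)$ the forms extend to this space, and they vanish on constants. Finally, $\I:\cQ(a\I)$ equals $a$ minus its spatial mean. This gives $\sQ(a\I,a\I)=\Var a$ in regime (II).

\emph{Step 2: the inertia is negligible.} Fix $b\in\mathcal A$ and $\cN\in\{\cP,\cQ\}$, and write $c_n=c_n^b$. Take $\varphi\in\mathcal C_c^\infty(\Omega_T)$ and $\zeta\in\mathcal C_c^\infty(\Omega)$ with $\zeta\varphi=\varphi$. Let $\mathcal G$ be the multiplier of order $-1$ with $\nabla\mathcal G=\cN$, and set $\bphi_n:=\mathcal G(\varphi c_n)$. Since $c_n\to0$ in $\mathcal C_wL^p_x$ for all $p<\infty$, we have $\bphi_n\to0$ uniformly.

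The right-hand side of \eqref{a2} is bounded in $L^2_{t,x}$, because $b$ has compact support. Subtracting the limit equation and summing over $i$, we obtain
\[
\partial_t(\varphi c_n)=h_n-\partial_i(v_n^i\varphi c_n)-\partial_i\bigl((v_n^i-v^i)\varphi\av b\bigr),\qquad h_n\wto0\text{ in }L^2_{t,x}.
\]
By density we may test \eqref{a3} by $\cJ_n(\zeta\bphi_n)$, and by \eqref{J2} we may then replace $\cJ_n$ by $J_n$. The term containing $\omega_n$ tends to zero. With $\cM_n^i:=J_n\zeta\partial_i\mathcal G$,
\begin{align*}
(\partial_t+\bv_n\cdot\nabla)J_n(\zeta\bphi_n)={}&J_n(\zeta\mathcal Gh_n)+v_n^iJ_n(\partial_i\zeta\,\bphi_n)\\
&-\cM_n^i\bigl((v_n^i-v^i)\varphi\av b\bigr)+[v_n^i,\cM_n^i](\varphi c_n).
\end{align*}
We claim that the integral of each of the four terms against $\bm_n$ tends to zero. The first term converges weakly to zero in $L^2_tW^{1,2}_x$, so \eqref{mom} applies. For the second we use the uniform convergence of $\bphi_n$. For the third, $\varphi\av b:(\cM_n^i)^*\bm_n$ converges weakly in $L^{9/7}_x$ at each time. It therefore converges strongly in $L^2_tW^{-1,2}_x$, while $\bv_n-\bv\wto0$ in $L^2_tW^{1,2}_x$.

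The fourth integral equals $\int v_n^iz_n^i$, where
\[
z_n^i:=\bm_n\cdot\cM_n^i(\varphi c_n)-\varphi c_n:(\cM_n^i)^*\bm_n
\]
is bounded in $L^\infty_tL^{5/4}_x$. For smooth $a=a(x)$ and each time, Lemma~\ref{comm} gives
\[
\int az_n^i\,dx=\int\bm_n\cdot[a,\cM_n^i](\varphi c_n)\,dx\to0 .
\]
(The same lemma allows us to drop the factor $\zeta$ here, since $\zeta\varphi=\varphi$.) Thus $z_n^i(t)\wto0$ in $L^{5/4}_x$. Hence $z_n^i\to0$ in $L^2_tW^{-1,2}_x$, and the claim follows.

\emph{Step 3: the remaining terms.} By Lemma~\ref{comm}, $\nabla J_n^l(\zeta\bphi_n)-\varphi J_n^l\cN c_n\to0$ in $L^p_{t,x}$ for $l=1,2$ and all $p<\infty$. Step 2 and \eqref{Ls} now yield
\[
\bS_n:J_n\cN c_n+\Sigma_n:J_n^2\cN c_n\wto0\qquad\text{in }L^1_{t,x}.
\]
By \eqref{theta} we may replace $\theta_n$ by $\theta$. On sets where $\theta$ is bounded, functions of $\theta$ can then be taken out of the weak limits.

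In the viscous term we treat the shear and bulk parts separately, use Lemma~\ref{comm} to move $J_n\cN$ to the other factor, and apply \eqref{symb}. The viscous term thus has the same weak limit as $\nu(\theta)\cP\nabla J_n\bu_n:c_n$ if $\cN=\cP$, and as $\nu_L(\theta)\cQ\nabla J_n\bu_n:c_n$ if $\cN=\cQ$. We divide by the viscosities and add the two relations. On compact subsets of $\Omega$ we have $J_n\bu_n=\bv_n$ for large $n$, so \eqref{defL} gives
\begin{equation}\label{pre}
\av{\LL:b}=-\operatorname*{w-lim}_{n\to\infty}\ \Sigma(Z_n,\theta):\Bigl(\frac1\nu J_n^2\cP c_n+\frac1{\nu_L}J_n^2\cQ c_n\Bigr).
\end{equation}

The uniform bounds show that $\vr,\Pi\in L^2(Y)$, and in regime (I) also $q\in L^2(Y)$. Once all three are in $L^2(Y)$, we approximate them by their products with $\chi_j$. Then \eqref{cut} and Step 1 turn \eqref{pre} into \eqref{EF} for $b\in\mathcal A$, and hence for all $b$.

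\emph{Step 4: the pressure in regime {\rm(II)}.} Take $b=a\I\in\mathcal A$ in \eqref{pre}. Since $\I:\cQ(a\I)$ equals $a$ minus its mean, we obtain, without using that $q\in L^2(Y)$,
\[
\nu_L\av{a\tr\LL}=\Cov(q+\theta\vr,a)-g\,\sQ(\Pi,a\I).
\]
This extends to $a=\chi_jq_k$ by uniform approximation, and to $a=q_k$ by dominated convergence. Both $q_k$ and $q+\theta\vr-q_k$ are nondecreasing functions of $\vr$, so the covariance is at least $\Var q_k$. This proves \eqref{qk}. Since $\av\LL=\mathbb O$, it follows that
\[
(\Var q_k)^{1/2}\le\nu_L\av{|\tr\LL|^2}^{1/2}+g(\Var\Pi)^{1/2}.
\]
As $\av q<\infty$, letting $k\to\infty$ shows that $q\in L^2(Y)$.
\end{proof}

\subsection{Compactness of $\vr_n$ and $\B_n$}

\begin{lem}\label{dirac}
For a.e.\ $(t,x)$ with $\bar\vr(t,x)>0$, the measure $Y_{t,x}$ is a Dirac mass at a point of $\cZ$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to one path.} Apply Lemma~\ref{paths} to $\bar\vr=\av\vr$ and $m=\ve\av{\vr^{\gamma+1}}$. By part (a) of that lemma, it suffices to prove the assertion at a.e.\ time along $\mu$-a.e.\ path $X:[0,\tau]\to\mathbb T^3$.

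We fix such a path and evaluate all functions at $(t,X(t))$. Constants may depend on the path. We may assume that Lemma~\ref{flux} holds for a.e.\ $t$, that $Z_0:=(\vr_0,\B_0)(X(0))\in\cZ$, and that
\begin{equation}\label{int}
|\nabla\bv|^2+\theta^2+\av{|\LL|^2+(1+g)|\Pi|^2+\vr^2f^2+\ve q^2}\in L^1(0,\tau).
\end{equation}
For the countably many functions $b$ used below, \eqref{mean} and Lemma~\ref{paths}(c) give
\begin{equation}\label{ode}
\frac d{dt}\av b=\av{\nabla_Zb\cdot V}+\av{\sigma[b]:\LL},\qquad\av b(0)=b(Z_0).
\end{equation}

Let $Z_*=(\vr_*,\B_*)$ solve $\dot Z_*=V(Z_*)$ with $Z_*(0)=Z_0$. By (A3) and (A4),
\begin{equation}\label{char}
\frac d{dt}\ln\vr_*=-\DIV\bv-\ve\vr_*^\gamma,\qquad\frac d{dt}f(\B_*)=\K:\nabla\bv-\delta D\le C|\nabla\bv|^2 .
\end{equation}
Hence $Z_*$ exists on $[0,\tau]$, and its orbit is a compact subset of $\cZ$. We shall show that $Y$ is the Dirac mass at $Z_*$.

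\emph{Step 2: an energy inequality.} With $w$ from (A5), put $E:=\Phi+w\vr f$, so that $\sigma[E]=w\Pi-q\I$. We claim that $\av E$ is bounded and that, for a.e.\ $t$,
\begin{equation}\label{Eineq}
\av E(t)\le E(Z_0)+\int_0^t\av{\nabla_ZE\cdot V}+\av{\sigma[E]:\LL}.
\end{equation}

Let $\Phi_k$ equal $\Phi$ on $[0,k]$ and continue it affinely with slope $\Phi'(k)$. Then $\Phi_k\in\mathcal B+\R\vr$, $\sigma[\Phi_k]=-q_k\I$ and $0\le\vr\Phi_k'\le\gamma\Phi_k$. By \eqref{ode},
\[
\frac d{dt}\av{\Phi_k}=-\av{\vr\Phi_k'}\DIV\bv-\ve\av{\vr^{\gamma+1}\Phi_k'}-\av{q_k\tr\LL}.
\]
In regime (I), the last term is at most $\av{q|\tr\LL|}$. In regime (II), it is at most $g^2\Var\Pi/(4\nu_L)\le Cg\av{|\Pi|^2}$, by \eqref{qk}. Both majorants are integrable by \eqref{int}. Gr\"onwall's lemma bounds $\av{\Phi_k}$ uniformly in $k$ and $t$. So the whole right-hand side has an integrable majorant independent of $k$.

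Next let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, equals $z$ on $[0,1]$, and is constant for $z\ge3$. Then $b_k:=T_k(\vr)T_k(f)\in\mathcal B$. In \eqref{ode} for $b_k$, the terms containing $\delta$ or $\ve$ are nonpositive. The other terms are dominated by $C\av{(\vr f+|\Pi|)(|\nabla\bv|+|\LL|)}$, which is integrable. We let $k\to\infty$ in the integrated equation for $\Phi_k+wb_k$. Fatou's lemma and $q\in L^2(Y)$ give the claim.

\emph{Step 3: the relative energy.} Choose $\chi=\chi_j$ equal to one in a neighbourhood of the orbit of $Z_*$. Let $\mathcal T$ be the complement of $\supp\chi$ in $\cZ\cup\{o\}$, and define
\[
\Psi:=\chi|Z-Z_*|^2+(1-\chi)(1+E),\qquad\Psi(o):=1,\qquad\cE:=\av\Psi .
\]
Then $\Psi\ge c|Z-Z_*|^2$ on $\supp\chi$ and $\Psi=1+E$ on $\mathcal T$. For locally Lipschitz $a$ and $\eta>0$, it follows that
\begin{equation}\label{var}
\Var a\le\av{|a-a(Z_*)|^2}\le(1+\eta)\av{\tail|a|^2}+C_{a,\eta}\,\cE .
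\end{equation}

The function $\Psi-1-E=\chi(|Z-Z_*|^2-1-E)$ is a finite combination of fixed functions in $\mathcal C^2_c(\cZ)$, with coefficients absolutely continuous in time. Hence $\Xi:=\sigma[\Psi-1-E]$ satisfies $\Var\Xi\le C\cE$. From \eqref{ode} and \eqref{Eineq} we get
\begin{equation}\label{rel}
\cE(t)\le\int_0^t(I_1+I_2),
\end{equation}
where
\[
I_1:=\av{\partial_t\Psi+\nabla_Z\Psi\cdot V},\qquad I_2:=\av{(w\Pi-q\I+\Xi):\LL}.
\]

Choose $d\in(A_0,D_\infty)$, and then $\eta\in(0,\frac12)$ with $(1+\eta)A_0\le(1-2\eta)^2d$. Below, $\Lambda$ denotes functions of the form $C(1+|\nabla\bv|^2+\theta^2)$, which belong to $L^1(0,\tau)$. We also set
\[
G:=w\av{\tail\,\delta\vr D},\qquad\Gamma:=(1+\theta)\av{\tail\vr^2},\qquad A:=\sQ(\Sigma,\Sigma)^{1/2}.
\]
By (A3) and (A4),
\begin{equation}\label{PiG}
(1+\theta)\av{\tail|\Pi|^2}\le CG .
\end{equation}

\emph{Step 4: the term $I_1$.} In the interior of $\{\chi=1\}$, the integrand equals $2(Z-Z_*)\cdot(V(Z)-V(Z_*))$, which is at most $\Lambda\Psi$. On the rest of $\supp\chi$, the integrand is at most $\Lambda$, and $\Psi\ge c$. On $\mathcal T$ it equals
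\[
\nabla_ZE\cdot V\le C|\nabla\bv|E+w|\Pi||\nabla\bv|-w\delta\vr D-\ve q^2 .
\]
Young's inequality and \eqref{PiG} give
\begin{equation}\label{I1}
I_1\le\Lambda\cE-(1-\eta)G-\ve\av{\tail q^2}.
\end{equation}
In particular $I_1=-\infty$ whenever $G=\infty$, so we may assume that $G$ is finite.

\emph{Step 5: the term $I_2$.} Up to a constant, $w\Pi-q\I=\Sigma+(w-g)\Pi+\theta\vr\I$. By Lemma~\ref{flux},
\[
I_2=-\frac g\nu\,\sP(\Pi,w\Pi+\Xi)-\frac1{\nu_L}\sQ\bigl(\Sigma,\Sigma+(w-g)\Pi+\theta\vr\I+\Xi\bigr).
\]
The first term is at most $g\Var\Xi/(4w\nu)\le C\cE$. By the Cauchy--Schwarz and Young inequalities, the second is at most
\[
\frac1{\nu_L}\Bigl(-\eta A^2+\frac{(g-w)^2}{4(1-2\eta)}\Var\Pi+C\theta^2\Var\vr+C\Var\Xi\Bigr).
\]
Since $d<D_\infty$, we have $d|\K|^2\le D+C$. Hence (A5), (A3) and \eqref{var} give
\[
\frac{(g-w)^2}{4\nu_L}\Var\Pi\le A_0w\delta_0\Var\Pi\le(1+\eta)\frac{A_0}dG+C\Gamma+\Lambda\cE .
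\]
We combine this with \eqref{I1}, the choice of $\eta$, and \eqref{var} for $a=\vr$. The result is
\begin{equation}\label{sum}
I_1+I_2\le\Lambda\cE+C\Gamma-\eta N,\qquad N:=G+\frac{A^2}{\nu_L}+\ve\av{\tail q^2}.
\end{equation}

\emph{Step 6: large densities.} It remains to absorb $\Gamma$. We claim that
\begin{equation}\label{qtail}
\frac{\av{\tail q^2}}{1+\theta}\le CN+\Lambda\cE .
\end{equation}
This is clear in regime (I), where $\ve>0$. In regime (II), the boundedness of $\av q$ gives $\av{\tail q^2}\le2\Var q+C\cE$. Moreover,
\[
\Var q\le\Var(q+\theta\vr)=\sQ(g\Pi-\Sigma,g\Pi-\Sigma)\le2A^2+2g^2\Var\Pi .
\]
Now \eqref{qtail} follows from \eqref{var}, \eqref{PiG} and $g+\nu_L\le C(1+\theta)$.

Since $\vr^2\le1+q^{4/3}$, Young's inequality gives, for every $\eta'>0$,
\[
(1+\theta)\vr^2\le\eta'\frac{q^2}{1+\theta}+C_{\eta'}(1+\theta)^2(1+q).
\]
Thus $\Gamma\le C\eta'N+\Lambda\cE$. For small $\eta'$, \eqref{rel} and \eqref{sum} yield $\cE(t)\le\int_0^t\Lambda\cE$. As $\cE$ is bounded, Gr\"onwall's lemma gives $\cE=0$. This means that $Y$ is the Dirac mass at $Z_*$.
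\end{proof}

\subsection{The limit equations}
By Lemma~\ref{dirac}, on $\{\bar\vr>0\}$ the states $Z_n$ converge in measure to some $(\vr,\B)$, and $\vr=\bar\vr$. On $\{\bar\vr=0\}$ the measure $Y$ is concentrated at $o$. There $\vr_n$, $\vr_nf(\B_n)$ and $\Pi_n$ tend to zero in $L^1$ by \eqref{cut}, and we set $\vr=0$ and give $\B$ any fixed value in $\cO$.

For a subsequence these convergences hold almost everywhere. Together with \eqref{theta} and \eqref{Ls}, they imply that $\Sigma_n$, $\cU_n$ and $\cS_n$ converge in $L^1_{t,x}$. Each of $\bS_n$, $\cS_n\bv_n$, $\kappa(\theta_n)\nabla\ln\theta_n$ and $\omega_n\vr_n\bu_n$ is equi-integrable, and is formed from products of an a.e.\ convergent factor and a weakly convergent one. Egorov's theorem identifies their weak limits. The convective term and the kinetic energy converge weakly by \eqref{mom}.

Finally, $\liminf\int\varphi\xi_n\ge\int\varphi\xi$ for $\varphi\ge0$. Here we use weak lower semicontinuity for the gradient terms and Fatou's lemma for the elastic term. We can therefore pass to the limit in \eqref{energy}, in \eqref{a1}--\eqref{a4} (testing \eqref{a3} by $\cJ_n\bphi$), and in the bounds. Theorem~\ref{stab} is proved.\qed

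\section{Existence of weak solutions}\label{S4}

\begin{thm}\label{exist}
Let $\Omega\subset\R^3$ be a bounded smooth domain, $T>0$ and $\gamma>9/5$. Assume {\rm(A1)--(A5)}. Then for all data satisfying \eqref{data}, problem \eqref{NS}--\eqref{bc} has a weak solution in the sense of Definition~\ref{def}.

Moreover, there is a measure on the integral curves of $\bv$ whose marginal at time $t$ is $\vr(t)\,dx$. Along almost every curve, $(\vr,\B)$ agrees for a.e.\ $t$ with an absolutely continuous function that stays in a compact subset of $\cZ$ and solves
\[
\dot\vr=-\vr\DIV\bv,\qquad\dot\B=\nabla\bv\,\B+\B(\nabla\bv)^T-\delta\HH(\B).
\]
\end{thm}

We construct the solution by applying Theorem~\ref{stab} twice.

\subsection{Approximating scheme}
We begin with the data. For $k\in\mathbb N$, truncate $\theta_0$ to $[1/k,k]$. Keep $(\vr_0,\bv_0,\B_0)$ on the set where $\vr_0,\theta_0\in[1/k,k]$ and $|\bv_0|+f(\B_0)\le k$. Elsewhere replace it by $(1/k,\boldsymbol0,\B^\circ)$, with a fixed $\B^\circ\in\cO$. By dominated convergence, these data converge as required in Theorem~\ref{stab}.

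Since $\cO$ is convex, a further bounded approximation makes the data smooth, with the state in a compact subset of $\cZ$ and the temperature bounded away from zero. We also arrange that the velocity has compact support and that the temperature is constant near $\partial\Omega$. We use these data together with $\ve:=1/k$.

Let $\bv:=\cJ_n\bu$ and $\omega:=\ve\vr^\gamma$, and denote $\partial_t+\bv\cdot\nabla$ by a dot. We seek $\bu(t)\in X_n$, starting from $\cJ_n$ applied to the initial velocity, and $\vr,\B,\theta$ such that $\nabla\theta\cdot\boldsymbol n=0$ on $\partial\Omega$ and
\begin{align}
&\dot\vr=-\vr(\DIV\bv+\omega),\qquad\dot\B=\nabla\bv\,\B+\B(\nabla\bv)^T-\delta\HH,\label{g1}\\
&\int_\Omega\vr\dot\bu\cdot\bphi+\bS:\nabla\bphi+\Sigma:\nabla\cJ_n\bphi=0\qquad\text{for all }\bphi\in X_n,\label{g2}\\
&c_v\dot\theta-\DIV(\kappa\nabla\theta)=F.\label{g3}
\end{align}
Here $\bS$ is evaluated at $\nabla\bu$, and
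\begin{align*}
c_v&:=\partial_\theta\cU=\theta\,\partial_\theta\cS=\vr+4\theta^3-\theta g''\vr f,\\
F&:=\bS:\nabla\bu-\bigl(\vr\theta+\tfrac43\theta^4\bigr)\DIV\bv+\theta g'\Pi:\nabla\bv+(g-\theta g')\delta\vr D+W,\\
W(t)&:=\frac1{|\Omega|}\int_\Omega\omega\vr\bigl(\tfrac12|\bu|^2+\partial_\vr\cU\bigr).
\end{align*}
The source $W$ returns, as heat, the energy of the mass removed by the damping. Note that $\partial_\vr\cU\ge\vr^{\gamma-1}+\theta$.

\subsection{Uniform estimates}
The constants in this subsection are independent of $n$, of large $k$, and of the length of the existence interval within $(0,T)$. From \eqref{g1}, \eqref{g3} and the chain rule,
\begin{align}
\partial_t\cU+\DIV(\cU\bv-\kappa\nabla\theta)&=\bS:\nabla\bu+\Sigma:\nabla\bv+W-\omega\vr\,\partial_\vr\cU,\label{gU}\\
\partial_t\cS+\DIV(\cS\bv-\kappa\nabla\ln\theta)&=\xi+\frac W\theta+\omega\vr(1+\ln\vr-\ln\theta+g'f).\label{gS}
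\end{align}
Adding \eqref{g2} with $\bphi=\bu$ to the integral of \eqref{gU} gives the conservation law \eqref{energy}.

The last term in \eqref{gS} is at least $-r$, where $r:=\omega\vr((\ln\theta)_++(\ln\vr)_-)$. For every $\eta>0$ we have
\[
r+\omega\vr\le\eta\,\omega\vr(\vr^{\gamma-1}+\theta)+C_\eta\ve,
\]
and hence
\begin{equation}\label{small}
\int_\Omega(r+\omega\vr)\le\eta|\Omega|W+C_\eta\ve .
\end{equation}
The energy bound gives $\int_\Omega\theta^{-1}\ge|\Omega|^2/\int_\Omega\theta\ge c$, and we have $\cS\le C(1+\cU)$. We integrate \eqref{gS} and use \eqref{small} with small $\eta$ to obtain
\[
\|\cS\|_{L^\infty_tL^1_x}+\|\vr\ln\theta\|_{L^\infty_tL^1_x}+\|\xi\|_{L^1_{t,x}}+\|W\|_{L^1_t}\le C .
\]
Since $\eta$ in \eqref{small} is arbitrary, it follows that
\begin{equation}\label{sink}
\|\omega\vr|\bu|^2\|_{L^1_{t,x}}\le C,\qquad\lim_{k\to\infty}\sup_n\|r+\omega\vr\|_{L^1_{t,x}}=0 .
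\end{equation}

In particular, the total mass is bounded from below when $k$ is large. For a function $h$ with mean value $h_\Omega$,
\[
|h_\Omega|\int_\Omega\vr\le\int_\Omega\vr|h|+\|\vr\|_{6/5}\|h-h_\Omega\|_6 .
\]
With $h=\ln\theta$, this bounds $\ln\theta$ in $L^2_tW^{1,2}_x$. The function $(\nabla\bu+(\nabla\bu)^T-\frac23\DIV\bu\,\I):\nabla\bu$ is nonnegative, and its integral is at least $\|\nabla\bu\|_2^2$. So the bound on $\xi$ and \eqref{J1} control $\bu$ and $\bv$ in $L^2_tW^{1,2}_{0,x}$. Finally, \eqref{g1} implies
\[
\frac d{dt}\int_\Omega\omega+\gamma\int_\Omega\omega^2=(1-\gamma)\int_\Omega\omega\DIV\bv,
\]
and therefore
\begin{equation}\label{omega}
\|\omega\|_{L^2_{t,x}}\le C .
\end{equation}

\subsection{Solvability of the Galerkin system}
Here $n$ and $k$ are fixed. With $\Theta:=\int_0^\theta\kappa$, equation \eqref{g3} becomes
\begin{equation}\label{Kirch}
\dot\Theta-\frac\kappa{c_v}\Delta\Theta=\frac\kappa{c_v}F .
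\end{equation}
Consider the pairs $(\tilde\bu,\tilde\theta)\in\mathcal C([0,t_1];X_n)\times\mathcal C([0,t_1]\times\overline\Omega)$ with $\|\tilde\bu\|_{X_n}\le\|\bu(0)\|_{X_n}+1$ and $\frac12\min\theta(0)\le\tilde\theta\le2\max\theta(0)$. For such a pair, solve \eqref{g1} along the characteristics. By the computation \eqref{char}, the resulting state is continuous and stays in a fixed compact subset of $\cZ$.

Now evaluate the coefficients and the right-hand side of \eqref{Kirch}, and everything in \eqref{g2} except $\partial_t\bu$, at this state and at $(\tilde\bu,\tilde\theta)$. Solving the resulting linear problems gives a new pair $(\bu,\theta)$. For small $t_1$ the new pair satisfies the same constraints, because $\partial_t\bu$ is bounded and the comparison principle holds. By Lemma~\ref{known}(a), the map is continuous and compact. Schauder's theorem gives a local solution. It has $\Theta\in W^{2,1}_6$, which justifies the computations above.

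We next continue this solution to $[0,T]$. As $X_n$ is finite dimensional, $\nabla\bv$ is bounded in $L^2_tL^\infty_x$. By \eqref{char}, the state remains in a compact subset of $\cZ$, and then the energy bounds $\bu$ in $X_n$. Thus $\kappa/c_v\le C$ and $-C(\theta+\theta^4)\le F\le C(1+\theta^4)$. The right-hand side of \eqref{Kirch} therefore lies between $-C\Theta$ and $C(1+\Theta)$. By comparison, $\theta$ is bounded from above and away from zero.

Lemma~\ref{known}(a) now bounds $\Theta$ in a H\"older space, so the coefficients of \eqref{Kirch} are uniformly continuous. The same lemma then bounds $\Theta$ in $W^{2,1}_6$. Hence the solution can be restarted at the end of any existence interval, and it exists on $[0,T]$.

\subsection{Convergence with $n\to\infty$}
The Galerkin solutions satisfy \eqref{energy} and \eqref{a1}--\eqref{a4}. For fixed $k$, estimate \eqref{omega} bounds $\vr$ in $L^{2\gamma}_{t,x}$. So Theorem~\ref{stab} applies in regime (I). We obtain $(\vr_k,\bv_k,\theta_k,\B_k)$, which satisfies \eqref{energy} and \eqref{a1}--\eqref{a4} without $\cJ_n$. It inherits \eqref{sink}, with $r$ now a measure, and \eqref{omega}. It also inherits bounds, uniform in $k$, on all terms of \eqref{norms} except the last.

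\subsection{Convergence with $\ve\to0_+$}
It remains to bound the density, for which we use the classical Bogovskii test. We omit the index $k$. Since $\vr\in L^2_{t,x}$, the function $\beta:=(1+\vr)^{1/5}$ satisfies, by \cite{DL},
\[
\partial_t\beta+\DIV(\beta\bv)=h,\qquad|h|\le\beta(|\DIV\bv|+\omega).
\]
Now $\beta$ is bounded in $L^\infty_tL^9_x$, $\beta\bv$ in $L^2_tL^{18/5}_x$, and $h$ in $L^2_tL^{18/11}_x$. By Lemma~\ref{known}(b), $\bphi:=\mathfrak B(\beta-\beta_\Omega)$ is bounded in $L^\infty_tW^{1,9}_{0,x}$, and $\partial_t\bphi$ is bounded in $L^2_tL^{18/5}_x$.

Test \eqref{a3} by $\varphi(t)\bphi$, where $\varphi\in\mathcal C^1_c(0,T)$, $0\le\varphi\le1$ and $\|\varphi'\|_1\le2$. This gives
\[
\int_{\Omega_T}\varphi p\beta=\int_{\Omega_T}\varphi\bigl(p\beta_\Omega+(\bS+g\Pi-\vr\bv\otimes\bv):\nabla\bphi+\omega\vr\bv\cdot\bphi\bigr)-\vr\bv\cdot\partial_t(\varphi\bphi).
\]
The estimates obtained so far bound $p$ in $L^\infty_tL^1_x$, $\bS+g\Pi$ in $L^2_tL^{4/3}_x$, and $\vr\bv\otimes\bv$ in $L^1_tL^{9/8}_x$. They also bound $\omega\vr\bv$ in $L^1_{t,x}$ and $\vr\bv$ in $L^2_tL^{18/13}_x\cap L^\infty_tL^1_x$. The right-hand side is therefore bounded. Letting $\varphi\to1$, we get
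\[
\int_{\Omega_T}\vr_k^{\gamma+1/5}\le C .
\]

By \eqref{sink} and the Cauchy--Schwarz inequality, $\omega_k\vr_k(1+|\bv_k|)\to0$ in $L^1_{t,x}$, and $r_k\to0$. So Theorem~\ref{stab} applies in regime (II), and its limit is a weak solution. The statement about integral curves was obtained in the proof of Lemma~\ref{dirac}, where now $\ve=0$ and $\tau=T$. Theorem~\ref{exist} is proved.\qed

\appendix

\section{Auxiliary propositions}\label{AP}

The first lemma is a simple form of compensated compactness; compare \cite[Lemma~5.1]{Lions}.

\begin{lem}\label{prod}
Let $a_n\wto a$ in $L^s_{t,x}$ for some $s>1$, and let $\int_\Omega a_n\varphi\,dx$ be bounded in $BV(0,T)$ for each $\varphi\in\mathcal C^\infty_c(\Omega)$. Let $c_n$ be bounded in $L^\infty_{t,x}$, with $c_n\wto c$ in $L^2_tW^{1,2}_x$. Then $a_nc_n\wto ac$ in $L^s_{t,x}$.
\end{lem}

\begin{proof}
Replacing $c_n$ by a spatial mollification produces an error that is small in $L^{s'}$ on compact sets, uniformly in $n$. We then move the mollifier to $\varphi a_n$. By the $BV$ bound, the mollified sequence converges strongly in $L^1_{t,x}$.
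\end{proof}

\begin{lem}\label{comm}
Let $c_n$ be bounded in $L^\infty((0,T)\times\mathbb T^3)$, with $c_n(t)\wto0$ for each $t$. Let $\cM_n=J_n^l\cM$, where $l\in\{0,1,2\}$ and the symbol of $\cM$ is smooth away from zero and homogeneous of degree zero. Then $[a,\cM_n]c_n\to0$ in $L^p_{t,x}$ for all $a\in L^\infty_{t,x}$ and $p<\infty$. For smooth $a=a(x)$, the convergence holds in $L^p_x$ at each time.
\end{lem}

\begin{proof}
The operators $\cM_n$ are uniformly bounded on $L^p_x$ for $1<p<\infty$. If $a$ is a character of $\mathbb T^3$, the commutator is $a$ times a multiplier whose symbol is bounded by $C_a/(1+|\bk|)$, uniformly in $n$. Since $c_n(t)\to0$ in $W^{-1,2}$, we get convergence in $L^2_x$, and by interpolation in $L^p_x$. The general case follows by density from the bound $\|[a,\cM_n]c_n\|_p\le C\|a\|_{2p}$.
\end{proof}

The next lemma combines the superposition principle with the commutator lemma of DiPerna and Lions.

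\begin{lem}\label{paths}
Let $\bv\in L^2_tW^{1,2}_{0,x}$. Let $\vr\in L^2_{t,x}\cap\mathcal C_wL^\gamma_x$ and $m\in L^1_{t,x}$ be nonnegative, with $m=0$ on $\{\vr=0\}$ and $\partial_t\vr+\DIV(\vr\bv)=-m$. Then there is a finite measure $\mu$ on the integral curves $X:[0,\tau]\to\mathbb T^3$ of $\bv$, where $\tau=\tau(X)\le T$ and $\tau=T$ if $m=0$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item For $t\in[0,T)$, the image of $\mu|_{\{\tau>t\}}$ under $X\mapsto X(t)$ is $\vr(t)\,dx$.
\item Each $h\in L^1_{t,x}$ is integrable along $\mu$-a.e.\ curve.
\item Let $\beta\in L^2_{t,x}$ solve $\partial_t\beta+\DIV(\beta\bv)=h\in L^1_{t,x}$ with initial value $\beta_0\in L^1_x$. Then, for $\mu$-a.e.\ $X$ and a.e.\ $t<\tau$,
\[
\beta(t,X(t))=\beta_0(X(0))+\int_0^t(h-\beta\DIV\bv)(s,X(s))\,ds .
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $\R^3\times\R$, consider the measures and the vector field
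\[
\vr(t,x)e^{-z}\mathbf 1_{z>0}\,dx\,dz+\Bigl(\int_0^tm(s,x)\,ds\Bigr)dx\otimes\mathrm{Dirac}_{z=0},\qquad\mathbf 1_{z>0}\Bigl(\bv,-\frac m\vr\Bigr).
\]
An integration by parts in $z$ shows that they solve the continuity equation without a source, and the flux is integrable. The superposition principle \cite[Theorem~3.4]{AC} states that every such nonnegative solution is the family of time marginals of a measure on integral curves. We stop each curve when it reaches $z=0$, and (a) follows.

Let the subscript $\eta$ denote spatial mollification. By \cite[Lemma~II.1]{DL}, the commutator $\DIV(\beta_\eta\bv)-\DIV(\beta\bv)_\eta$ tends to zero in $L^1_{t,x}$ if $\beta\in L^2_{t,x}$, and in $L^2_{t,x}$ if $\beta$ is bounded. In particular, the equation for $\vr$ can be renormalised. With $T_k$ as in the proof of Lemma~\ref{dirac}, the bounded function $\beta=T_k(\ln(1+\vr))$ satisfies
\[
\partial_t\beta_\eta+\bv\cdot\nabla\beta_\eta\le|\DIV\bv|+e_\eta,\qquad e_\eta\to0\text{ in }L^2_{t,x}.
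\]
We integrate along the curves and let $\eta\to0$, using (a) and $\vr\in L^2_{t,x}$. Letting then $k\to\infty$, we obtain for $\mu$-a.e.\ $X$ and a.e.\ $t<\tau$
\[
\ln(1+\vr(t,X(t)))\le\ln(1+\vr(0,X(0)))+\int_0^\tau|\DIV\bv|\,ds<\infty .
\]
So $\vr$ is essentially bounded along $\mu$-a.e.\ curve. By (a),
\[
\iint|h|\mathbf 1_{\{\vr\le k\}}\,dt\,d\mu\le k\|h\|_1\qquad\text{for all }k,
\]
and this proves (b).

For (c), choose $\eta\to0$ so fast that the $L^1_{t,x}$ norms of $\partial_t\beta_\eta+\bv\cdot\nabla\beta_\eta-h+\beta\DIV\bv$ are summable. Apply (b) to the sum of the absolute values of these errors, and pass to the limit in the chain rule for $\beta_\eta$.
\end{proof}

Finally, we recall two classical results; see \cite[Chapter~VII]{Lie} for (a) and the appendix of \cite{FN} for (b).

\begin{lem}\label{known}
Let $\Omega\subset\R^3$ be a bounded smooth domain.
\begin{enumerate}[label=\rm(\alph*)]
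\item Let $a$ be continuous and positive on $\overline{\Omega_T}$, and let $\bv$ and $h$ be bounded. Let $\Theta_0\in W^{5/3,6}(\Omega)$ satisfy $\nabla\Theta_0\cdot\boldsymbol n=0$. Then the Neumann problem for $\partial_t\Theta+\bv\cdot\nabla\Theta-a\Delta\Theta=h$, $\Theta(0)=\Theta_0$, has a unique solution in $W^{2,1}_6(\Omega_T)$, and the comparison principle holds. The norm of the solution is bounded in terms of the data, the upper and lower bounds of $a$, and the modulus of continuity of $a$. A H\"older norm of the solution is bounded independently of this modulus.
\item There is a linear operator $\mathfrak B$ on functions of zero mean such that $\DIV\mathfrak Bh=h$ and $\|\mathfrak Bh\|_{W^{1,p}_0}\le C_p\|h\|_p$ for $1<p<\infty$. It extends to divergences of fields $\boldsymbol h\in L^p$ with zero normal trace, and $\|\mathfrak B\DIV\boldsymbol h\|_p\le C_p\|\boldsymbol h\|_p$.
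\end{enumerate}
\end{lem}

\end{document}
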